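\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{constr}[equation]{Construction}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMc}{\mathbf{DM}^{\mathrm{c}}}
\newcommand{\Cmot}{\mathrm{C}^\bullet_{\mathrm{mot}}}
\newcommand{\Hmot}{\mathrm{H}_{\mathrm{mot}}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\pr}{\mathrm{pr}}
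\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\B}[1]{$(\mathrm{B}_{#1})$}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}

\title{Arc-descent and Beilinson--Soul\'e vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Khan's arc-descent conjecture for rational motivic cohomology of weight $r$ is equivalent to the bounded form of the Beilinson--Soul\'e conjecture for fields in weight $r$.
Both are equivalent to Zariski hyperdescent, to fpqc descent, and to effective arc-hyperdescent for constructible $r$-motives.
Unconditionally, constructible $1$-motives satisfy arc-hyperdescent, while algebraic K-theory satisfies neither Zariski hyperdescent nor, even rationally, fpqc descent.
\end{abstract}

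\maketitle
\tableofcontents

\section*{Introduction}

A theorem of Bhatt and Mathew \cite{BM} says that \'etale cohomology with finite coefficients satisfies descent for the arc-topology, and that constructible complexes can be glued along arc-covers.
This topology is finer than both the fpqc and the $v$-topology.
The passage from finitely presented covers to arbitrary ones uses the vanishing of \'etale cohomology in negative degrees.
For rational motivic cohomology, the corresponding vanishing is the conjecture of Beilinson and Soul\'e \cite{Beilinson,Soule}: $\Hmot^i(K;\Q(r))=0$ for every field $K$ and every $i<0$.

Khan conjectured that the presheaf $\Cmot(-;\Q(r))$ of rational motivic cochains satisfies arc-descent for every $r$ \cite[Conj.~3.5]{Khan}.
He proved this for $r\le1$, and for general $r$ under a vanishing hypothesis on henselian valuation rings \cite[Thm.~3.6, Cor.~3.7]{Khan}.
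In this paper we show that the hypothesis is necessary, and that it is a statement about fields.
Consider the following bounded form of the Beilinson--Soul\'e conjecture:
\begin{enumerate}
\item[\B{r}] There is an integer $N$ such that $\Hmot^i(K;\Q(r))=0$ for every field $K$ and every $i<-N$.
\end{enumerate}
Equivalently, the weight $r$ Adams eigenspace of $\mathrm{K}_n(K)_\Q$ vanishes for $n\gg0$, uniformly in $K$.

\begin{thmX}\label{thmX:main}
For every $r\ge0$, the following conditions are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item Condition \B{r} holds.
\item $\Cmot(-;\Q(r))$ satisfies arc-hyperdescent on algebraic spaces.
\item $\Cmot(-;\Q(r))$ satisfies arc-descent.
\item $\Cmot(-;\Q(r))$ satisfies \v{C}ech descent along pro-Zariski covers of affine schemes.
\item $\Cmot(-;\Q(r))$ satisfies Zariski hyperdescent on affine schemes.
\end{enumerate}
\end{thmX}

Pro-\'etale, fpqc and $v$-descent lie between (iii) and (iv), so each of them is also equivalent to \B{r}.
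We do not prove \B{r} for any $r\ge2$, and Khan's conjecture therefore remains open in those weights.
Theorem~\ref{thmX:main} says that any proof of it would also prove \B{r}.

The same condition governs descent for motives themselves.
Let $\DMc(X)$ be the $\infty$-category of constructible rational motives over a qcqs scheme $X$.
Let $\DMc_{\le r}(X)$ be the full subcategory of \emph{$r$-motives}: those whose geometric fibres lie in the thick subcategory generated by the motives of smooth projective varieties of dimension $\le r$.

\begin{thmX}\label{thmX:constr}
For every $r\ge0$, the presheaf of $\infty$-categories $\DMc_{\le r}$ satisfies arc-hyperdescent on qcqs schemes if and only if \B{r} holds.
In particular, $\DMc_{\le1}$ satisfies arc-hyperdescent.
The presheaf $\DMc$ satisfies arc-hyperdescent if and only if \B{r} holds for all $r$.
\end{thmX}

Restricting Khan's conjecture to covers between noetherian schemes does not make it easier.
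We say that \B{r} holds \emph{over} a ring $k$ if it holds when $K$ ranges over the fields that are $k$-algebras.

\begin{thmX}\label{thmX:noeth}
Let $k$ be a field and $r\ge0$.
Then \B{r} holds over $k$ if and only if $\Cmot(-;\Q(r))$ satisfies \v{C}ech descent along the normalization $Y\to X$ of every integral noetherian affine $k$-scheme $X$ for which $Y$ is regular and noetherian.
\end{thmX}

Behind Theorem~\ref{thmX:main} is the following converse to the descent criterion of Bhatt and Mathew.
For homotopy invariant theories, their boundedness hypothesis is forced by the conclusion.

\begin{thmX}\label{thmX:bounded}
Let $F$ be a finitary $\A^1$-invariant Zariski sheaf of spectra on qcqs schemes over a ring $k$.
Suppose that on affine schemes $F$ satisfies either Zariski hyperdescent, or \v{C}ech descent along pro-Zariski covers.
Then there is an integer $N$ such that $\pi_iF(T)=0$ for all $T$ and all $i>N$.
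\end{thmX}

The proof takes place on an infinite product of algebraic circles.
Each circle carries a class of degree one that vanishes Zariski-locally, and either descent hypothesis forces certain infinite sums of products of these classes to converge.
A finitary theory cannot contain such a sum unless almost all its coefficients vanish.
The same argument shows that K-theory is not a Zariski hypersheaf, and that rational K-theory is not an fpqc sheaf (Corollary~\ref{cor:K}).
It also gives a negative answer to \cite[Question~3.4]{Khan}, on $v$-descent for the $\infty$-category of all rational motives (Corollary~\ref{cor:big}).

Several positive results are known under finiteness hypotheses.
On qcqs schemes of finite Krull dimension, Zariski sheaves are hypercomplete \cite[Thm.~3.12]{CM}, and constructible \'etale motives satisfy $h$-descent and Milnor excision \cite{RTgeom}.
\'Etale motivic cohomology satisfies pro-\'etale hyperdescent on locally \'etale bounded schemes \cite[Cor.~2.6.6]{RTW}.
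Ruimy and Tubach proved arc-descent for Nori motives, where a $t$-structure provides the required bounds \cite[\S4.4]{RTNori}.
The positive halves of our theorems rest on \cite{BM}, on the $h$-descent theorem of \cite{Khan}, and on the excision theorem of \cite{EHIKexc}.
The use of unions of affine spaces as algebraic spheres is classical \cite{DW}.
Our infinite product is in the spirit of the counterexamples to hypercompleteness and left completeness in \cite[\S6.5.4]{HTT} and \cite{Neeman}.
The noetherian rings in Theorem~\ref{thmX:noeth} come from a construction of Nagata and Hochster \cite{Nagata,Hochster}.

\section{Descent and boundedness}

\subsection{Definitions}

From now on all schemes are qcqs, and $\Sch_k$ is the category of such schemes over a ring $k$.
A presheaf on $\Sch_k$ is \emph{finitary} if it sends cofiltered limits with affine transition maps to filtered colimits.
A spectrum is \emph{$N$-truncated} if its homotopy groups vanish in degrees $>N$.
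This property is stable under limits, filtered colimits, extensions and retracts.
A presheaf of spectra is \emph{bounded} if, for a single $N$, all its values are $N$-truncated.

A Zariski sheaf of spectra $F$ satisfies \emph{hyperdescent on $X$} if its restriction to the small Zariski site of $X$ is hypercomplete.
This means that $\Maps(\Theta,F|_X)\simeq0$ for every sheaf of spectra $\Theta$ on $X$ whose homotopy sheaves vanish \cite[\S2]{CM}.
Bounded sheaves have this property.

A \emph{pro-Zariski cover} of an affine scheme is a cofiltered limit of coverings by finite disjoint unions of affine opens.
It is faithfully flat and pro-\'etale, and hence a $v$-cover and an arc-cover.
For the $h$-, $v$- and arc-topologies we follow \cite[\S2.5]{Khan}.

A valuation ring is \emph{aic} if its fraction field is algebraically closed; all its residue fields are then algebraically closed.
A presheaf $F$ satisfies \emph{aic-$v$-excision} if, for every aic valuation ring $V$ and every prime $\fp\subset V$, we have
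\[
F(V)\xrightarrow{\ \sim\ }F(V_\fp)\times_{F(\kappa(\fp))}F(V/\fp).
\]
We use the criterion of Bhatt and Mathew in the following form.

\begin{thm}\label{thm:BM}
Let $\mathcal{V}$ be the $\infty$-category of $N$-truncated spectra, or that of small $\infty$-categories with $N$-truncated mapping spaces.
A finitary $\mathcal{V}$-valued presheaf on $\Sch_k$ that satisfies $h$-descent and aic-$v$-excision satisfies arc-hyperdescent.
\end{thm}

\begin{proof}
The $\infty$-category $\mathcal{V}$ is compactly generated by cotruncated objects, so filtered colimits commute with totalizations in $\mathcal{V}$ \cite[\S3]{BM}.
A $v$-cover of affine schemes is a cofiltered limit of $h$-covers \cite[Lem.~2.12]{BS}, so the presheaf is a $v$-sheaf.
It is then an arc-sheaf by \cite[Thm.~4.1]{BM}, and a hypersheaf by \cite[Lem.~3.1.7]{EHIKcdh}.
\end{proof}

\subsection{An algebraic circle}

Consider the plane curve
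\[
C:=\Spec\Z[x,y]/\bigl(y(y-x^2+x)\bigr).
\]
It is the union of the line $L=\{y=0\}$ and the parabola $P=\{y=x^2-x\}$.
Both are isomorphic to $\A^1$, and they meet in the two sections $x=0$ and $x=1$, which we denote by $0$ and $1$.
The affine opens $U_0=\{x\ne1\}$ and $U_1=\{x\ne0\}$ cover $C$, and
\[
U_0\cap U_1=L^\circ\sqcup P^\circ,\qquad L^\circ=L\smallsetminus\{0,1\},\quad P^\circ=P\smallsetminus\{0,1\}.
\]

Let $\Sph$ be the unit of the $\infty$-category of Zariski sheaves of spectra over $C$.
Define
\[
u:\Sph\longrightarrow\Sph[1]
\]
to be the Mayer--Vietoris boundary of the section of $\Sph$ over $U_0\cap U_1$ that equals $1$ on $L^\circ$ and $0$ on $P^\circ$.
For a Zariski sheaf of spectra $F$ and a $C$-scheme $T$, multiplication by $u$ is a map $F(T)\to F(T)[1]$, natural in $F$ and $T$.
By construction, $u$ is null-homotopic over $U_0$ and over $U_1$.

\begin{lem}\label{lem:circle}
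Let $G$ be an $\A^1$-invariant Zariski sheaf of spectra on $\Sch_k$, and let $T\in\Sch_k$.
Then the map
\[
(\pr^*,\,u\cdot\pr^*):G(T)\oplus G(T)[-1]\longrightarrow G(C\times T)
\]
admits a retraction.
\end{lem}

\begin{proof}
Put $E=G(T)$ and $G_T(W)=G(W\times T)$.
For $Z\in\{C,L,P,L\cap P\}$, Zariski descent gives
\[
G_T(Z)\simeq\Fib\bigl(G_T(Z\cap U_0)\times G_T(Z\cap U_1)\to G_T(Z\cap L^\circ)\times G_T(Z\cap P^\circ)\bigr).
\]
Define $E(Z)$ by the same formula, replacing each term $G_T(W)$ by $E$ if $W$ is nonempty and by $0$ otherwise.
Pullback from $T$ gives maps $E(Z)\to G_T(Z)$, natural in $Z$.

We have $E(C)\simeq E\oplus E[-1]$, and $E(C)\to G_T(C)$ is the map in the statement.
For $Z=L$ or $P$ we have $E(Z)\simeq E$, and $E(Z)\to G_T(Z)$ is invertible by $\A^1$-invariance.
It is also invertible for $Z=L\cap P$, where both sides are $E\times E$.
Finally, $E(C)\to E(L)\times_{E(L\cap P)}E(P)$ is invertible, as one checks on each of the four terms.
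Hence the composite
\[
E(C)\to G_T(C)\to G_T(L)\times_{G_T(L\cap P)}G_T(P)
\]
is invertible.
\end{proof}

\subsection{The infinite torus}

Put $U=U_0\sqcup U_1$, and form the affine schemes
\[
C^\infty=\varprojlim_nC^n,\qquad U^\infty=\varprojlim_nU^n.
\]
The morphism $U^\infty\to C^\infty$ is a pro-Zariski cover.
For $i\ge1$, let $u_i$ be the pullback of $u$ along the $i$th projection $C^\infty\to C$.
These classes commute up to sign, and they all vanish on $U^\infty$.

\begin{thm}\label{thm:torus}
Let $R$ be a ring and $\phi:F\to G$ a morphism of Zariski sheaves of spectra on $\Sch_R$, with $F$ finitary and $G$ $\A^1$-invariant.
Assume one of the following:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $F$ satisfies Zariski hyperdescent on $C^\infty_R$.
\item $F$ satisfies \v{C}ech descent along $U^\infty_R\to C^\infty_R$.
\end{enumerate}
Then $\phi:\pi_mF(R)\to\pi_mG(R)$ is zero for all $m\gg0$.
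\end{thm}

\begin{proof}
Write $X=C^\infty_R$.
For an $X$-scheme $T$, put
\[
F^\infty(T):=\varprojlim\bigl(\cdots\xrightarrow{u_3}F(T)[-2]\xrightarrow{u_2}F(T)[-1]\xrightarrow{u_1}F(T)\bigr).
\]
We claim that $F^\infty(X)\simeq0$.
In case (a), note that $F^\infty(X)\simeq\Maps(\Theta,F|_X)$, where
\[
\Theta:=\varinjlim\bigl(\Sph\xrightarrow{u_1}\Sph[1]\xrightarrow{u_2}\Sph[2]\xrightarrow{u_3}\cdots\bigr).
\]
Since $\Sph[m]$ is $m$-connective, the homotopy sheaves of $\Theta$ vanish, and the claim follows.
In case (b), the presheaf $F^\infty$ satisfies \v{C}ech descent along $U^\infty_R\to X$, because limits commute with limits.
It vanishes on every term of the \v{C}ech nerve, because all the $u_i$ are null-homotopic there.
This again proves the claim.

By the Milnor sequence, $\varprojlim^1$ vanishes for the tower of groups
\[
\cdots\xrightarrow{u_3}\pi_2F(X)\xrightarrow{u_2}\pi_1F(X)\xrightarrow{u_1}\pi_0F(X).
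\]
Choose $a_m\in\pi_mF(R)$ for $m\ge0$, with $\phi(a_m)\ne0$ whenever this is possible.
The vanishing of $\varprojlim^1$ provides elements $x_m\in\pi_mF(X)$ with $x_m-u_{m+1}x_{m+1}=a_m$ for all $m\ge0$.
For every $n$ we obtain
\begin{equation}\label{eq:series}
x_0=\sum_{m=0}^nu_1\cdots u_m\,a_m+u_1\cdots u_{n+1}\,x_{n+1}.
\end{equation}

Since $F$ is finitary, $x_0$ is pulled back from $C^{n_0}_R$ for some $n_0$.
Let $n>n_0$, and restrict \eqref{eq:series} along the embedding $C^n_R\to X$ that sets all later coordinates equal to $0$.
The last term vanishes, because the section $0$ lies in $U_0$.
The class $x_0$ and the terms with $m<n$ are pulled back along the projection $C^n_R\to C^{n-1}_R$.
Hence so is
\[
u_1\cdots u_n\,a_n=\pm\,u_n\cdot\pr^*(u_1\cdots u_{n-1}\,a_n).
\]
Apply $\phi$, and then Lemma~\ref{lem:circle} with $T=C^{n-1}_R$.
This gives $u_1\cdots u_{n-1}\,\phi(a_n)=0$ on $C^{n-1}_R$.
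After $n-1$ further applications of the lemma we get $\phi(a_n)=0$.
By the choice of $a_n$, the map $\phi$ is zero on $\pi_nF(R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmX:bounded}}

Suppose that $F$ is not bounded.
Each value of $F$ is a limit of values on affine schemes.
Hence there are $k$-algebras $R_j$ and integers $m_j\to\infty$ with $\pi_{m_j}F(R_j)\ne0$.
Put $R=\prod_jR_j$.
Each $\Spec(R_j)$ is open and closed in $\Spec(R)$, so $F(R_j)$ is a direct summand of $F(R)$.
Thus $\pi_{m_j}F(R)\ne0$ for all $j$.
This contradicts Theorem~\ref{thm:torus} for the identity of $F$.\qed

\subsection{First consequences}

\begin{cor}\label{cor:converse}
A finitary $\A^1$-invariant presheaf of spectra on $\Sch_k$ is an arc-sheaf if and only if it is bounded and satisfies $h$-descent and aic-$v$-excision.
\end{cor}

\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:BM}.
Conversely, an arc-sheaf as in the statement is bounded by Theorem~\ref{thmX:bounded}, and then satisfies aic-$v$-excision by \cite[Thm.~4.1]{BM}.
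\end{proof}

\begin{cor}\label{cor:K}
None of the presheaves $\mathrm{K}$, $\mathrm{KH}$ and $\mathrm{K}_\Q$ satisfies Zariski hyperdescent on $C^\infty$, or \v{C}ech descent along $U^\infty\to C^\infty$.
\end{cor}

\begin{proof}
All three are finitary Zariski sheaves, and all three map to the $\A^1$-invariant sheaf $\mathrm{KH}_\Q$ \cite{TT,Weibel}.
We have $\mathrm{K}(\Z)\simeq\mathrm{KH}(\Z)$, and $\mathrm{K}_{4m+1}(\Z)_\Q\ne0$ for all $m\ge1$ \cite{Borel}.
Apply Theorem~\ref{thm:torus} with $R=\Z$.
\end{proof}

\section{Rational motivic cohomology}

\subsection{Recollections}

As in \cite[\S3]{Khan}, rational motives over $X$ are the objects of $\DM(X):=\mathbf{SH}(X)_{\Q,+}$.
We write $\Q$ for the unit, $M(W)$ for the motive of a smooth $X$-scheme $W$, and $\Maps$ for mapping spectra.
We put
\[
\Cmot(X;\Q(r))=\Maps_{\DM(X)}(\Q,\Q(r)),\qquad\Hmot^i(X;\Q(r))=\pi_{-i}\Cmot(X;\Q(r)).
\]
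A motive is \emph{constructible} if it is compact.
We use the six operations freely \cite{CD,KhanSix}, together with the following results.

\begin{enumerate}[label={(M\arabic*)}]
\item\label{M:cont}
The motives $M(W)(j)$, for $W$ smooth of finite presentation and $j\in\Z$, are compact generators of $\DM(X)$.
The presheaf $\DMc$ is finitary.
See \cite[Prop.~C.12]{Hoyois} and \cite[\S14.3]{CD}.
\item\label{M:h}
The presheaf $\DM$ satisfies $h$-descent.
Every finitely presented surjection $f:Y\to X$ is descendable: the map $\Q\to\Tot_{\le m}\bigl((f_*\Q)^{\otimes(\bullet+1)}\bigr)$ has a retraction for $m\gg0$.
If $X$ has Krull dimension $d$, one can take $m=d$.
See \cite[Thm.~3.2, Cor.~3.3, Rem.~1.24]{Khan}.
\item\label{M:exc}
The presheaf $\DM$ satisfies Milnor excision, and in particular aic-$v$-excision \cite[Thm.~1.1 and \S4]{EHIKexc}.
\item\label{M:hyp}
On schemes of finite type over $\Z$ or a field, cohomology with coefficients in any motive satisfies descent for $h$-hypercovers \cite[Thm.~14.3.4]{CD}.
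\item\label{M:pur}
For a closed immersion $i$ of codimension $q$ between regular noetherian schemes of finite dimension, $i^!\Q\simeq\Q(-q)[-2q]$ \cite[Thm.~14.4.1]{CD}.
\item\label{M:low}
Motivic cohomology vanishes in negative weights, and \B{0} and \B{1} hold \cite[proof of Cor.~3.7]{Khan}.
\end{enumerate}

By \ref{M:cont}--\ref{M:exc}, the presheaf $\Cmot(-;\Q(r))$ is a finitary $\A^1$-invariant $h$-sheaf satisfying aic-$v$-excision.
For a field extension $K\subset K'$, the map $\Hmot^*(K;\Q(r))\to\Hmot^*(K';\Q(r))$ is injective.
Indeed, it is a filtered colimit of pullbacks along finite type surjections onto $\Spec(K)$, and these are split by the case $d=0$ of \ref{M:h}.

\begin{cor}\label{cor:big}
The presheaf $\DM$ does not satisfy \v{C}ech descent along $U^\infty\to C^\infty$.
In particular it does not satisfy $v$-descent.
\end{cor}

\begin{proof}
Otherwise $F(T)=\Maps_{\DM(T)}(\Q,\bigoplus_{m\ge0}\Q[m])$ would satisfy descent along this cover.
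But $F$ is finitary and $\A^1$-invariant, and $\pi_mF(\Z)\ne0$ for all $m\ge0$.
This contradicts Theorem~\ref{thm:torus}.
\end{proof}

\subsection{From fields to schemes}

In this subsection $k$ is either $\Z$ or a field.

\begin{lem}\label{lem:supports}
Let $T$ be a regular noetherian $k$-scheme of finite dimension, and let $Z\subset T$ be closed of codimension $\ge c$.
Suppose that $\Hmot^i(K;\Q(j))=0$ for all fields $K$ over $k$, all $j\le r-c$ and all $i<-N$.
Then the cohomology of $\Q(r)$ on $T$ with supports in $Z$ vanishes in degrees $<-N+2c$.
\end{lem}

\begin{proof}
Filter by codimension of support.
By \ref{M:cont} and \ref{M:pur}, the graded pieces are direct sums of the complexes $\Cmot(\kappa(z);\Q(r-q))[-2q]$, where $z\in Z$ has codimension $q\ge c$ in $T$.
The filtration is finite, and these complexes have no cohomology in degrees $<-N+2q$.
\end{proof}

\begin{prop}\label{prop:fields}
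If \B{r} holds over $k$, then there is an integer $N\ge0$ such that $\Cmot(T;\Q(j))$ is $N$-truncated for all $T\in\Sch_k$ and all $j\le r$.
\end{prop}

\begin{proof}
For a field $K$, multiplication by the class of $t$ splits the residue map
\[
\Hmot^{i+1}(K(t);\Q(j))\longrightarrow\Hmot^i(K;\Q(j-1))
\]
at $t=0$.
Hence \B{j} implies \B{j-1}.
As motivic cohomology vanishes in negative weights, a single $N\ge0$ works for all fields over $k$ and all $j\le r$.

By Lemma~\ref{lem:supports} with $c=0$, the same $N$ works for all regular schemes of finite type over $k$.
By de Jong's theorem \cite[Thms.~4.1, 8.2]{deJong}, every scheme $T$ of finite type over $k$ has an $h$-hypercover by such regular schemes.
By \ref{M:hyp}, $\Cmot(T;\Q(j))$ is thus a limit of $N$-truncated spectra.
The general case follows by noetherian approximation and \ref{M:cont}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmX:main}}

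Assume (i).
By Proposition~\ref{prop:fields}, the presheaf $\Cmot(-;\Q(r))$ is bounded, which gives (v).
In particular it is bounded on henselian valuation rings of finite rank.
This is the hypothesis of \cite[Thm.~3.6]{Khan}, whose conclusion is (ii).
The implications (ii)~$\Rightarrow$~(iii)~$\Rightarrow$~(iv) are clear.
Finally, each of (iv) and (v) implies by Theorem~\ref{thmX:bounded} that $\Cmot(-;\Q(r))$ is bounded, and hence implies (i).\qed

\begin{rem}
In characteristic zero a single scheme suffices.
Every finitely generated field of characteristic zero embeds in $\mathbf{C}$, so \B{r} holds over $\Q$ as soon as $\Cmot(\mathbf{C};\Q(r))$ is truncated.
By Theorem~\ref{thm:torus} and Proposition~\ref{prop:fields}, \B{r} over $\Q$ is therefore equivalent to Zariski hyperdescent for $\Cmot(-;\Q(r))$ on $C^\infty_{\mathbf{C}}$.
\end{rem}

\section{Constructible motives}

Even under \B{r}, the mapping spaces in $\DMc_{\le r}$ are not uniformly truncated, so Theorem~\ref{thm:BM} does not apply directly.
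We exhaust $\DMc_{\le r}$ by subcategories to which it does apply.

\subsection{Definitions}

\begin{defn}
Let $r,a\ge0$.
For an algebraically closed field $\kappa$, let $\cC_{r,a}(\kappa)\subset\DMc(\kappa)$ be the smallest full subcategory that is closed under extensions and retracts and contains $M(W)[i]$ for all smooth projective $W$ of dimension $\le r$ and all $|i|\le a$.

For a scheme $T$ and $M\in\DMc(T)$, let $T_{r,a}(M)$ be the set of points $t\in T$ such that the pullback of $M$ to an algebraic closure of $\kappa(t)$ lies in $\cC_{r,a}$.
Let $\cC_{r,a}(T)\subset\DMc(T)$ be the full subcategory of those $M$ with $T_{r,a}(M)=T$.
\end{defn}

Thus $M$ is an $r$-motive if and only if $T=\bigcup_aT_{r,a}(M)$.

\begin{lem}\label{lem:indconstr}
The set $T_{r,a}(M)$ is a union of constructible subsets of $T$.
For any morphism $f:T'\to T$, we have $T'_{r,a}(f^*M)=f^{-1}(T_{r,a}(M))$.
\end{lem}

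\begin{proof}
Let $\Omega$ be any algebraically closed field, and let $\Spec(\Omega)\to T$ be a morphism with image $t$ such that $M_\Omega\in\cC_{r,a}(\Omega)$.
This membership is witnessed by finitely many smooth projective varieties, exact triangles and retractions.
Write $\Spec(\Omega)$ as a cofiltered limit of affine schemes of finite presentation over $T$.
By \ref{M:cont} and \cite[IV, \S8]{EGA}, the witnesses descend to one of these schemes, say $T_\lambda$.

The image of $T_\lambda$ in $T$ is constructible and contains $t$.
Every point $t'$ of this image lifts to a point of $T_\lambda$ with values in an algebraic closure of $\kappa(t')$.
Hence the image is contained in $T_{r,a}(M)$.
This proves the first assertion.
It also shows that membership in $T_{r,a}(M)$ can be tested on any geometric point, which gives the second.
\end{proof}

\begin{lem}\label{lem:exhaust}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
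\item $\cC_{r,a}$ is a finitary subpresheaf of $\DMc$.
A constructible motive lies in $\cC_{r,a}$ if its pullback along some surjection does.
\item $\DMc_{\le r}(T)=\bigcup_a\cC_{r,a}(T)$.
\item For every $M\in\DMc(T)$, there are $j,r,a\ge0$ with $M(j)\in\cC_{r,a}(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:indconstr}, the sets $T_{r,a}(M)$ are compatible with pullback and are open in the constructible topology, which is compact.
This gives (ii), and everything in (i) except that $\cC_{r,a}$ is finitary.
For that, let $T=\varprojlim T_\alpha$ and $M\in\cC_{r,a}(T)$.
By \ref{M:cont}, $M$ comes from compatible motives $M_\alpha\in\DMc(T_\alpha)$ for large $\alpha$.
The complements of the sets $(T_\alpha)_{r,a}(M_\alpha)$ form a cofiltered system of compact Hausdorff spaces with empty limit, so one of them is empty.

For (iii), recall that over an algebraically closed field, $\DMc$ is generated as a thick subcategory by the Tate twists of motives of smooth projective varieties \cite[\S4.4]{CD}.
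Moreover $M(W)(1)[2]$ is a direct summand of $M(W\times\PP^1)$, so
\[
T_{r,a}(M(j))\subset T_{r+1,a+2}(M(j+1)).
\]
The sets $T_{r,a}(M(j))$ therefore form a directed covering of $T$, and we conclude by compactness.
\end{proof}

\subsection{$h$-descent and excision}

The next statement is the rational form of results of \cite{RTgeom}, without a hypothesis on the dimension.

\begin{lem}\label{lem:hconstr}
The presheaves $\DMc$ and $\cC_{r,a}$ satisfy $h$-descent and aic-$v$-excision.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exhaust}(i) it suffices to treat $\DMc$.
By \ref{M:h} and \ref{M:exc}, we need only show that compactness of a motive $M$ can be checked on the covers in question.

For a finite Zariski cover or an excision square, $\Maps(M,-)$ is a finite limit of functors that commute with colimits, so $M$ is compact.

Let $f:Y\to X$ be a proper surjection of finite presentation with $f^*M$ compact.
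By \ref{M:h}, $M$ lies in the thick subcategory generated by the objects
\[
M\otimes(f_*\Q)^{\otimes(n+1)}\simeq f_{n,*}f_n^*M,\qquad n\ge0,
\]
where $f_\bullet$ is the \v{C}ech nerve of $f$.
These objects are compact, because proper direct images preserve constructibility.
The latter fact follows from the noetherian case \cite[\S4.2]{CD} by \ref{M:cont} and proper base change.

Finally, an $h$-cover of an affine scheme is refined by a finite Zariski cover of a proper finitely presented surjection \cite[Thm.~3.12]{Rydh}.
\end{proof}

\subsection{Bounds on mapping spectra}

\begin{prop}\label{prop:maps}
Assume \B{r}, and let $N$ be as in Proposition~\ref{prop:fields} for $k=\Z$.
Then $\Maps(M,M')$ is $(N+2r+2a)$-truncated for every scheme $T$ and all $M,M'\in\cC_{r,a}(T)$.
\end{prop}

\begin{proof}
Suppose first that $T=\Spec(V)$, where $V$ is an aic valuation ring of finite rank.
Schemes of finite type over $T$ then have noetherian underlying space, so all their closed subsets are supports of finitely presented closed subschemes.
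Each point $t\in T$ is locally closed, with algebraically closed residue field; let $\iota_t$ be its inclusion.
By localization, $M$ is a finite iterated extension of the motives $\iota_{t,!}\iota_t^*M$, and likewise for $M'$.
By the definition of $\cC_{r,a}$, it is enough to show that
\[
\Maps\bigl(\iota_{s,!}M(W),\,\iota_{t,!}M(W')\bigr)
\]
is $(N+2r)$-truncated, where $W$ and $W'$ are connected smooth projective varieties of dimension $\le r$ over $\kappa(s)$ and $\kappa(t)$.

Put $d=\dim W'$.
Let $\overline{W}'$ be the closure of $W'$ in some $\PP^n_T$, and let $\partial=\overline{W}'\smallsetminus W'$.
Write $p$ and $q$ for the projections of $\overline{W}'$ and $\partial$ to $T$.
Poincar\'e duality and localization give
\[
\iota_{t,!}M(W')\simeq\Fib(p_*\Q\to q_*\Q)(d)[2d].
\]
For $Z$ smooth of finite presentation over $T$, the spectrum $\Maps(M(Z),\iota_{t,!}M(W'))$ is therefore
\[
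\Fib\bigl(\Cmot(Z\times_T\overline{W}';\Q(d))\to\Cmot(Z\times_T\partial;\Q(d))\bigr)[2d],
\]
and this is $(N+2r)$-truncated.

It remains to see that $\iota_{s,!}M(W)$ is built from such motives $M(Z)$ by colimits.
Let $V_s$ be the local ring at $s$, whose spectrum is open in $T$.
Call an open $W_0\subset W$ \emph{liftable} if it is the closed fibre of a smooth finitely presented $V_s$-scheme $Z$.
In that case localization gives
\[
\iota_{s,!}M(W_0)\simeq\Cofib\bigl(M(Z\smallsetminus W_0)\to M(Z)\bigr).
\]
Standard smooth affine opens are liftable, and so is any open of a liftable open.
By Zariski descent, $M(W)$ is thus a colimit of motives of liftable opens.
This settles the first case.

In general, Lemma~\ref{lem:exhaust}(i) and Zariski descent allow us to assume that $T$ is affine of finite type over $\Z$.
Put $N'=N+2r+2a$, and consider the finitary presheaf
\[
G(T')=\Maps(M_{T'},M'_{T'})
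\]
on $T$-schemes.
Its restriction to schemes of finite type is an $h$-hypersheaf.
Indeed, $M$ lies in the thick subcategory generated by the motives $M(Z)(j)$.
For such a motive, $G(T')$ is the cohomology of $Z\times_TT'$ with coefficients in $M'(-j)$, and \ref{M:hyp} applies.

Every aic valuation ring is a filtered union of aic valuation rings of finite rank.
By the first case, $G$ is therefore $N'$-truncated on all aic valuation rings over $T$.
These form a conservative family of points of the $h$-topos of $T$ \cite[Thms.~2.3, 2.6]{GK}.
So the homotopy sheaves of $G$ vanish in degrees $>N'$.
As $G$ is hypercomplete, it is equivalent to its $N'$-truncation in $h$-sheaves, and $G(T)$ is $N'$-truncated.
\end{proof}

\subsection{Proof of Theorem~\ref{thmX:constr}}

Assume \B{r}.
By Lemmas~\ref{lem:exhaust} and \ref{lem:hconstr} and Proposition~\ref{prop:maps}, each $\cC_{r,a}$ satisfies the hypotheses of Theorem~\ref{thm:BM}.
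It therefore satisfies arc-hyperdescent.

Let $Y_\bullet\to X$ be an arc-hypercover.
Every component of an object of $\Tot\DMc_{\le r}(Y_\bullet)$ is a pullback of its component on $Y_0$.
By Lemma~\ref{lem:exhaust}(ii), the object thus lies in the full subcategory $\Tot\cC_{r,a}(Y_\bullet)$ for some $a$.
Hence the functor
\[
\DMc_{\le r}(X)\longrightarrow\Tot\DMc_{\le r}(Y_\bullet)
\]
is the increasing union of the equivalences $\cC_{r,a}(X)\to\Tot\cC_{r,a}(Y_\bullet)$, and is itself an equivalence.
For $r=1$ this is unconditional by \ref{M:low}.

If \B{r} holds for all $r$, then the same argument applies to $\DMc$.
Indeed, by Lemma~\ref{lem:exhaust}(iii), any two objects on either side lie in a common $\cC_{r,a}$ after a Tate twist.

Conversely, $\Q$ and $\Q(r)$ are $r$-motives.
So arc-descent for $\DMc_{\le r}$, or for $\DMc$, implies arc-descent for $\Maps(\Q,\Q(r))$.
This gives \B{r} by Theorem~\ref{thmX:main}.\qed

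\section{Noetherian schemes}

\subsection{The nodal cubic}

Let $K$ be a field and let $D=\Spec K[t^2-t,\,t^3-t^2]$ be the nodal cubic.
Its normalization $\A^1\to D$ identifies $0$ and $1$ to the node $o$.
For every $K$-scheme $T$, proper excision gives a cartesian square
\begin{equation}\label{eq:MV}
\begin{array}{ccc}
\Cmot(D\times T;\Q(r))&\longrightarrow&\Cmot(\{o\}\times T;\Q(r))\\
\downarrow&&\downarrow\\
\Cmot(\A^1\times T;\Q(r))&\longrightarrow&\Cmot(\{0,1\}\times T;\Q(r)).
\end{array}
\end{equation}
Let $v\in\Hmot^1(D;\Q)$ be the boundary of the class $(0,1)\in\Hmot^0(\{0,1\};\Q)$.
It vanishes on $\A^1$, and hence at the node and at the generic point of $D$.
By \eqref{eq:MV} and $\A^1$-invariance,
\begin{equation}\label{eq:Kunneth}
\Hmot^i(D\times T;\Q(r))\simeq\Hmot^i(T;\Q(r))\oplus v\cdot\Hmot^{i-1}(T;\Q(r)).
\end{equation}
On a power of $D$, we write $v_i$ for the pullback of $v$ along the $i$th projection.

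\begin{lem}\label{lem:local}
Suppose that $\Hmot^i(K';\Q(j))=0$ for all fields $K'$ over $K$, all $j<r$ and all $i<-N$.
Let $\mathcal{O}$ be the local ring of $D^d$ at the origin $(o,\dots,o)$.
If $a\in\Hmot^{-N-d}(K;\Q(r))$ is nonzero, then so is $v_1\cdots v_d\,a\in\Hmot^{-N}(\mathcal{O};\Q(r))$.
\end{lem}

\begin{proof}
The class is nonzero on $D^d$ by \eqref{eq:Kunneth}.
By \ref{M:cont}, it suffices to show that the cohomology of $\Q(r)$ on $D^d$ with supports in $Z$ vanishes in degree $-N$, for every closed subset $Z$ not containing the origin.

Apply the analogue of \eqref{eq:MV} with supports in each coordinate.
This expresses the cochains with supports in $Z$ as a finite limit of cochains on products of copies of $\A^1$, $\{0,1\}$ and $\{o\}$, with supports in the preimage of $Z$.
Each component of such a product is an affine space whose image in $D^d$ contains the origin.
So the preimage of $Z$ in it has codimension $\ge1$.
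By Lemma~\ref{lem:supports}, no term has cohomology in degrees $<-N+2$, and the same is then true of the limit.
\end{proof}

\begin{lem}\label{lem:partial}
Let $f:Y\to X$ be a morphism with \v{C}ech nerve $Y_\bullet$, and consider the maps
\[
\rho_m:\Cmot(X;\Q(r))\longrightarrow\Tot_{\le m}\Cmot(Y_\bullet;\Q(r)).
\]
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $w_1,\dots,w_d\in\Hmot^*(X;\Q)$ vanish on $Y$, then $\rho_m(w_1\cdots w_d\,a)=0$ for all $a\in\Hmot^*(X;\Q(r))$ and all $m<d$.
\item If $f$ is finite, surjective and finitely presented, then $\rho_m$ has a retraction for $m\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathcal{A}=f_*\Q$ and $\mathcal{I}=\Fib(\Q\to\mathcal{A})$.
Tensor products are coproducts of commutative algebras, so there is a map of cosimplicial algebras $\mathcal{A}^{\otimes(\bullet+1)}\to f_{\bullet,*}\Q$.
The fibre of $\Q\to\Tot_{\le m}\mathcal{A}^{\otimes(\bullet+1)}$ is $\mathcal{I}^{\otimes(m+1)}$ \cite[Prop.~2.14]{MNN}.

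In (i), each $w_i$ lifts to $\mathcal{I}$, so their product lifts to $\mathcal{I}^{\otimes(m+1)}$ for $m<d$.
In (ii), the map of cosimplicial algebras is invertible by proper base change and the projection formula, and we apply \ref{M:h}.
\end{proof}

\begin{rem}
Take $f:\A^d\to D^d$ and the nonzero class $v_1\cdots v_d$.
The proof of (i) shows that $f$ is not descendable of index $\le d$.
So the bound $d+1$ of \cite[Rem.~1.24]{Khan} is optimal.
\end{rem}

\subsection{A noetherian domain}

\begin{constr}\label{constr:Nagata}
Fix integers $0<d_1<d_2<\cdots$, and partition the positive integers into blocks $I_n$ with $|I_n|=d_n$.
Let $B\subset A=K[t_1,t_2,\dots]$ be the coordinate ring of $D^\infty$.
Let $\fp_n\subset B$ be the prime ideal that sets the coordinates in $I_n$ equal to the node.
Put $S=B\smallsetminus\bigcup_n\fp_n$ and
\[
X=\Spec(S^{-1}B),\qquad Y=\Spec(S^{-1}A),\qquad X_n=\Spec(B_{\fp_n}).
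\]
With $K_n=K(t_i:i\notin I_n)$, the scheme $X_n$ is the localization of $D^{I_n}_{K_n}$ at the origin.
The morphism $Y\times_XX_n\to X_n$ is a base change of $\A^{I_n}_{K_n}\to D^{I_n}_{K_n}$, so it is finite and surjective.
\end{constr}

The following lemma is an instance of \cite[Appendix, Example~1]{Nagata} and \cite{Hochster}.

\begin{lem}\label{lem:noeth}
The scheme $X$ is integral and noetherian.
Its normalization is $Y$, which is regular and noetherian.
\end{lem}

\begin{proof}
A nonzero element of $B$ involves only finitely many blocks, so it lies in only finitely many $\fp_n$.
We claim that a nonzero ideal $\mathfrak{a}\subset\bigcup_n\fp_n$ is contained in some $\fp_n$.
Otherwise, choose $0\ne f\in\mathfrak{a}$.
By prime avoidance, choose $g\in\mathfrak{a}$ outside all those $\fp_n$ that contain $f$.
Take $i$ in a block involved in neither $f$ nor $g$.
Then $g+(t_i^2-t_i)f$ is an element of $\mathfrak{a}$ that lies in no $\fp_n$, a contradiction.

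Thus the maximal ideals of $S^{-1}B$ are the extensions of the $\fp_n$.
A ring is noetherian if its localizations at maximal ideals are noetherian and each nonzero element lies in only finitely many maximal ideals \cite[Appendix, (E1.1)]{Nagata}.
This applies to $S^{-1}B$.

The ring $S^{-1}A$ is integral over $S^{-1}B$ and has the same fraction field.
It has finitely many maximal ideals over each $\fp_n$, and its local rings at these are local rings of $\A^{I_n}_{K_n}$.
Every nonzero element of $A$ divides a nonzero element of $B$.
So the criterion applies to $S^{-1}A$ as well, and this ring is regular.
\end{proof}

\subsection{Proof of Theorem~\ref{thmX:noeth}}

If \B{r} holds over $k$, then $\Cmot(-;\Q(r))$ satisfies arc-descent on $\Sch_k$ by Proposition~\ref{prop:fields} and Theorem~\ref{thm:BM}.
This includes descent along normalizations, since integral surjections are $v$-covers.

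We prove the converse by induction on $r$, the case $r=0$ being \ref{M:low}.
The class of normalizations in the statement is stable under taking the product with $\mathbf{G}_m$.
Also $\Cmot(T;\Q(r-1))[-1]$ is a natural direct summand of $\Cmot(T\times\mathbf{G}_m;\Q(r))$.
So the descent hypothesis in weight $r$ implies the one in weight $r-1$.
By induction and Proposition~\ref{prop:fields}, there is an $N$ such that $\Hmot^i(K';\Q(j))=0$ for all fields $K'$ over $k$, all $j<r$ and all $i<-N$.

Suppose that \B{r} fails over $k$.
Pullback along field extensions is injective, so we can find a single field $K$ over $k$, integers $0<d_1<d_2<\cdots$, and nonzero classes
\[
a_n\in\Hmot^{-N-d_n}(K;\Q(r)).
\]
Let $Y\to X$ be as in Construction~\ref{constr:Nagata}.
By Lemma~\ref{lem:noeth} and our hypothesis, $\Cmot(-;\Q(r))$ satisfies \v{C}ech descent along $Y\to X$.
Put
\[
c_n:=\Bigl(\prod_{i\in I_n}v_i\Bigr)a_n\in\Hmot^{-N}(X;\Q(r)).
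\]

Every $v_i$ vanishes on $Y$.
By Lemma~\ref{lem:partial}(i), $\rho_m(c_n)=0$ whenever $d_n>m$.
The classes $\rho_m\bigl(\sum_{d_n\le m}c_n\bigr)$ are therefore compatible as $m$ varies.
By descent and the Milnor sequence, there is a class $x\in\Hmot^{-N}(X;\Q(r))$ such that
\begin{equation}\label{eq:sum}
\rho_m(x)=\rho_m\Bigl(\sum_{d_n\le m}c_n\Bigr)\qquad\text{for all }m.
\end{equation}

Now restrict to $X_n$.
For $i\notin I_n$, the $i$th projection $X_n\to D$ factors through the generic point, so $v_i$ vanishes on $X_n$.
Hence $c_{n'}|_{X_n}=0$ for $n'\ne n$.
Apply Lemma~\ref{lem:partial}(ii) to $Y\times_XX_n\to X_n$, and take $m$ large in \eqref{eq:sum}.
This gives
\[
x|_{X_n}=c_n|_{X_n}\qquad\text{for all }n.
\]

By \ref{M:cont}, the class $x$ is pulled back from an open subscheme of $D^J$, where $J$ is a finite union of blocks.
Choose $n$ with $I_n\cap J=\varnothing$.
Then $X_n\to D^J$ factors through $\Spec(K_n)$, so $c_n|_{X_n}$ is pulled back from a class on $\Spec(K_n)$.
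That class is the restriction of $c_n$ to the closed point of $X_n$.
It is zero, because $v$ vanishes at the node.
Hence $c_n|_{X_n}=0$.
But $a_n$ remains nonzero over $K_n$, so this contradicts Lemma~\ref{lem:local}.\qed

\begin{thebibliography}{EHIK2}

\bibitem[Bei]{Beilinson} A.~A.~Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem[BM]{BM} B.~Bhatt, A.~Mathew, \emph{The arc-topology}, Duke Math. J. \textbf{170} (2021), 1899--1988.

\bibitem[BS]{BS} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[Bor]{Borel} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 235--272.

\bibitem[CD]{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

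\bibitem[CM]{CM} D.~Clausen, A.~Mathew, \emph{Hyperdescent and \'etale K-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem[DW]{DW} B.~Dayton, C.~Weibel, \emph{K-theory of hyperplanes}, Trans. Amer. Math. Soc. \textbf{257} (1980), 119--141.

\bibitem[dJ]{deJong} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[EGA]{EGA} A.~Grothendieck, J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[EHIK1]{EHIKcdh} E.~Elmanto, M.~Hoyois, R.~Iwasa, S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. \textbf{379} (2021), 1011--1045.

\bibitem[EHIK2]{EHIKexc} E.~Elmanto, M.~Hoyois, R.~Iwasa, S.~Kelly, \emph{Milnor excision for motivic spectra}, J. Reine Angew. Math. \textbf{779} (2021), 223--235.

\bibitem[GK]{GK} O.~Gabber, S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra \textbf{219} (2015), 4667--4680.

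\bibitem[Hoc]{Hochster} M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[Hoy]{Hoyois} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.

\bibitem[Kh1]{Khan} A.~A.~Khan, \emph{Descendability and descent in topological weaves}, arXiv:2607.07137.

\bibitem[Kh2]{KhanSix} A.~A.~Khan, \emph{Voevodsky's criterion for constructible categories of coefficients}, preprint.

\bibitem[Lur]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton, 2009.

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann, J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[Nag]{Nagata} M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem[Nee]{Neeman} A.~Neeman, \emph{Non-left-complete derived categories}, Math. Res. Lett. \textbf{18} (2011), 827--832.

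\bibitem[RT1]{RTgeom} R.~Ruimy, S.~Tubach, \emph{\'Etale motives of geometric origin}, arXiv:2405.07095.

\bibitem[RT2]{RTNori} R.~Ruimy, S.~Tubach, \emph{Nori motives (and mixed Hodge modules) with integral coefficients}, arXiv:2407.01462.

\bibitem[RTW]{RTW} R.~Ruimy, S.~Tubach, S.~Wolf, \emph{Pro-\'etale motives and solid rigidity}, arXiv:2601.07358.

\bibitem[Ryd]{Rydh} D.~Rydh, \emph{Submersions and effective descent of \'etale morphisms}, Bull. Soc. Math. France \textbf{138} (2010), 181--230.

\bibitem[Sou]{Soule} C.~Soul\'e, \emph{Op\'erations en K-th\'eorie alg\'ebrique}, Canad. J. Math. \textbf{37} (1985), 488--550.

\bibitem[TT]{TT} R.~W.~Thomason, T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Wei]{Weibel} C.~Weibel, \emph{Homotopy algebraic K-theory}, Contemp. Math. \textbf{83} (1989), 461--488.

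\end{thebibliography}

\end{document}
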